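\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}[1]{\langle #1\rangle}
\newcommand{\udim}{\overline{\dim}\,}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Continuous Borel circle squaring]{Squaring the circle with Borel pieces that move continuously and never meet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a disc into finitely many Borel pieces that can be slid in the plane, staying pairwise disjoint at every moment, until they form a square.
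The pieces are Jordan measurable and are never rotated.
The same is possible for any two convex bodies or bounded Lipschitz domains of equal volume in $\R^d$, $d\ge2$.
We also show that no measurable circle squaring can be carried out by sliding the pieces along polygonal paths.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background and the main results}
Tarski \cite{Ta} asked in 1925 whether a disc can be partitioned into finitely many pieces that can be rearranged by isometries to form a square.
Dubins, Hirsch and Karush \cite{DHK} showed that this cannot be done with scissors.
Laczkovich \cite{La90} proved in 1990 that it can be done with arbitrary pieces, and that translations suffice.
In \cite{La92} he extended this to any two bounded subsets of $\R^d$ of the same positive measure whose boundaries have upper box dimension less than $d$.

These results were later strengthened in two directions.
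The first concerns the pieces.
Grabowski, M\'ath\'e and Pikhurko \cite{GMP} made them Lebesgue measurable, Marks and Unger \cite{MU} made them Borel, and M\'ath\'e, Noel and Pikhurko \cite{MNP} made them both Borel and Jordan measurable.
Recently Unger, Varadarajan and Weilacher \cite{UVW} obtained pieces that are both $F_\sigma$ and $G_\delta$.
In all these theorems the pieces jump to their new positions.

The second direction concerns the motion.
De Groot asked in 1958 whether the pieces in the Banach--Tarski paradox can be moved continuously so that they remain disjoint.
Wilson \cite{Wi} answered this in 2005.
He proved that any two bounded subsets of $\R^d$, $d\ge 2$, that are equidecomposable by orientation-preserving isometries are also equidecomposable by such a motion.
In particular, the circle can be squared continuously.
However, Wilson refines the pieces using sets whose difference sets have empty interior.
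By the theorem of Steinhaus such sets have inner measure zero, so this method cannot give measurable pieces.

This leaves the problem of whether the circle can be squared by a continuous motion of regular pieces.
As far as we know, it has been open even for Lebesgue measurable pieces.
We solve it.

\begin{theorem}\label{t:circle-intro}
A disc can be partitioned into finitely many Jordan measurable Borel sets that can be translated continuously, remaining pairwise disjoint at every moment, so that at the end they partition a square.
\end{theorem}

No exceptional set is involved: every point of the disc is moved, and the pieces are disjoint as sets.
Theorem~\ref{t:circle-intro} is a special case of the following result.

\begin{theorem}\label{t:general-intro}
Let $d\ge2$, and let $A,B\su\R^d$ be convex bodies or bounded Lipschitz domains of equal volume.
Then $A$ can be rearranged into $B$ by continuous translations of finitely many Jordan measurable Borel pieces that remain pairwise disjoint.
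\end{theorem}

For example, a ball or a regular tetrahedron can be turned into a cube in this way.
We do not know whether the Lipschitz condition can be relaxed to the condition of \cite{La92}.

Our pieces move along paths of finite length that have infinitely many corners.
It is not possible to use only finitely many straight moves.

\begin{theorem}\label{t:polygonal-intro}
A disc cannot be rearranged into a square by piecewise linear translations of finitely many Lebesgue measurable pieces that remain pairwise disjoint.
\end{theorem}

\subsection{About the proofs and the structure of the paper}
In Section~\ref{s:prel} we call a set $G$ \emph{detachable} if the part of any body that lies in $G$ can be taken away from the rest by a continuous rearrangement.
This is a variant of Wilson's notion of extricability.
The detachable sets form an algebra, and it turns out to be enough to construct a bounded integer-valued flow with detachable level sets.
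The use of flows for circle squaring is due to Marks and Unger \cite{MU}.

Section~\ref{s:construction} has two independent parts.
First we show that a set is detachable if it is locally simple outside a very thin compact set.
Like Wilson, we move the pieces along staircases, but the steps are now adapted to the thin set.
Then we construct a flow whose complexity is concentrated on such a set.
For this we subdivide the cubes that meet the boundary again and again, and carry them along a track whose stations accumulate only at a set of small dimension.
This construction does not use discrepancy estimates or any earlier circle squaring theorem.

Theorems~\ref{t:circle-intro} and \ref{t:general-intro} are stated precisely and proved in Section~\ref{s:main}.
Section~\ref{s:polygonal} contains the proof of Theorem~\ref{t:polygonal-intro}, which uses a measurable form of the invariant of \cite{DHK}.

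\subsection{AI declaration}
The results and the text of this paper were produced by the AI system Claude.

\section{Preliminaries}\label{s:prel}

We fix $d\ge2$.
We write $|X|$ for Lebesgue measure, $\chi_X$ for the indicator function, $\udim X$ for upper box dimension, $e_1,\dots,e_d$ for the standard basis, and $\one=(1,\dots,1)$.
A \emph{cube} is a set $x+[0,s)^d$, and $x$ is its \emph{corner}.

A set is \emph{admissible} if it is Borel and its boundary has measure zero.
The admissible sets form an algebra, and the bounded ones are Jordan measurable.
A set $M$ is an \emph{up-set} if $M+[0,\infty)^d\su M$, and a \emph{down-set} if its complement is an up-set.
The boundary of an up-set meets each line parallel to $\one$ in at most one point, so Borel up-sets are admissible.

\begin{definition}\label{d:approx}
For bounded admissible sets $A,B\su\R^d$ we write $A\approx B$ if there are a partition of $A$ into admissible sets $A_1,\dots,A_n$ and Lipschitz paths $v_i:[0,1]\to\R^d$ with $v_i(0)=0$ such that
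\begin{enumerate}[(i)]
\item for every $t\in[0,1]$ the sets $A_i+v_i(t)$ are pairwise disjoint, and
\item $B=\bigcup_i (A_i+v_i(1))$.
\end{enumerate}
\end{definition}

Motions can be reversed, and two motions can be performed one after the other after passing to a common refinement.
So $\approx$ is an equivalence relation.
Let $[A]$ be the class of $A$.

As in Tarski's type semigroup, we define $[A]+[B]=[A\cup(B+u)]$, where $|u|$ is large.
Since $d\ge2$, disjoint balls can be moved around each other, so the result does not depend on $u$.
Since each motion takes place in a bounded region, it does not depend on the representatives either.
We obtain a commutative semigroup with zero element $[\emptyset]$.
Every invertible affine map induces an automorphism of it, and translations induce the identity.

\begin{definition}
An admissible set $G\su\R^d$ is \emph{detachable} if
\begin{equation}\label{e:detach}
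[X]=[X\cap G]+[X\sm G]
\end{equation}
for every bounded admissible set $X$.
\end{definition}

Note that \eqref{e:detach} holds if $X\cap G$ can be translated arbitrarily far along a Lipschitz path without meeting $X\sm G$.

\begin{lemma}\label{l:algebra}
The detachable sets form an algebra that is invariant under invertible affine maps.
It contains the open and closed halfspaces, the Borel up-sets, and the sets $\{x: x_j\in S\}$ with $S\su\R$ admissible.
\end{lemma}

\begin{proof}
Invariance and closure under complements are clear.
If $G$ and $H$ are detachable, then
\[
[X]=[X\cap G\cap H]+[(X\cap G)\sm H]+[X\sm G].
\]
By \eqref{e:detach} for the set $X\sm(G\cap H)$, the last two terms add up to $[X\sm(G\cap H)]$.
So $G\cap H$ is detachable.

For each listed set $G$ there is a vector $e\ne0$ with $G+te\su G$ for all $t\ge0$.
(For the last type take $e=e_k$ with $k\ne j$.)
So $X\cap G$ can be slid away in the direction $e$.
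\end{proof}

\begin{lemma}\label{l:boxes}
All half-open parallelepipeds $x+L[0,1)^d$ of a given volume $v>0$ have the same class $\vol{v}$.
With $\vol{0}=[\emptyset]$ we have $\vol{v}+\vol{w}=\vol{v+w}$.
\end{lemma}

\begin{proof}
Let $E$ be an elementary shear matrix.
Both $L[0,1)^d$ and $LE[0,1)^d$ contain exactly one point from each coset of the lattice $L\Z^d$.
So the first set can be cut into finitely many intersections of halfspaces whose translates partition the second.
By Lemma~\ref{l:algebra} the two sets have the same class.
Elementary shears generate $SL_d(\R)$, and the sign of $\det L$ can be changed by swapping two columns.
This gives the first claim.
The second follows by cutting a box in two.
\end{proof}

\begin{lemma}\label{l:flow}
Let $D$ and $P$ be bounded detachable sets, $T\su\R^d$ a finite set, $Q$ a cube and $R$ a positive integer.
Suppose that at every point
\begin{equation}\label{e:flow}
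\chi_D-\chi_P=\sum_{\tau\in T}\bigl(\varphi_\tau-\varphi_\tau(\cdot-\tau)\bigr),
\end{equation}
where the functions $\varphi_\tau$ are integer-valued, have detachable level sets, and satisfy $|\varphi_\tau|\le R\chi_Q$.
Then $[D]+\vol{c}=[P]+\vol{c}$, where $c=R\,|Q|\,\#T$.
\end{lemma}

\begin{proof}
For a bounded, boundedly supported function $\psi:\R^d\to\{0,1,2,\dots\}$ with detachable level sets, put $[\psi]=\sum_{k\ge1}k\,[\{\psi=k\}]$.
This is translation invariant, and $[\psi+\psi']=[\psi]+[\psi']$ by taking a common refinement.
In terms of positive and negative parts, \eqref{e:flow} reads
\[
\chi_D+\sum_\tau\bigl(\varphi_\tau^-+\varphi_\tau^+(\cdot-\tau)\bigr)
=\chi_P+\sum_\tau\bigl(\varphi_\tau^++\varphi_\tau^-(\cdot-\tau)\bigr).
\]
Hence $[D]+\sum_\tau[\,|\varphi_\tau|\,]=[P]+\sum_\tau[\,|\varphi_\tau|\,]$.
Now add $\sum_\tau[R\chi_Q-|\varphi_\tau|\,]$ to both sides.
\end{proof}

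We also need a classical fact about switching networks \cite{Be}.
We recall its proof.

\begin{lemma}[Bene\v s]\label{l:Benes}
Let $Y$ be a finite set.
Every permutation $\pi$ of $Y^h$ is a composition of $2h-1$ permutations that change only the coordinate $1,2,\dots,h,\dots,2,1$, respectively.
\end{lemma}

\begin{proof}
The case $h=1$ is trivial.
For $h>1$ let $x'$ denote $x\in Y^h$ with its first coordinate deleted.
The edges $(x',\pi(x)')$, $x\in Y^h$, form a $\#Y$-regular bipartite multigraph.
By K\H onig's theorem it has a proper edge colouring with colour set $Y$.
First replace the first coordinate of each $x$ by the colour of its edge.
For each colour, $x'\mapsto\pi(x)'$ is a permutation of $Y^{h-1}$, and we perform these simultaneously by induction.
Finally we correct the first coordinate.
\end{proof}

\section{Construction}\label{s:construction}

We first give a sufficient condition for detachability.

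\begin{proposition}\label{p:detach}
Let $K\su\R$ be a nonempty compact set with $|K-K|=0$, and let $q$ be a positive integer.
Let $G\su\R^d$ be a bounded Borel set.
Suppose that every point outside $K^d$ has a neighbourhood in which $G$ agrees with a Boolean combination of $q$ Borel up-sets.
Then $G$ is detachable.
\end{proposition}

\begin{proof}
Since $|K|=0$, after translating $K$ by a suitable $a$ and $G$ by $a\one$ we may assume that $K$ contains no dyadic rational.
Then $K$ has arbitrarily small neighbourhoods that are finite unions of half-open dyadic intervals.

\emph{Step 1: the scales.}
We choose such neighbourhoods $W_1\supset W_2\supset\cdots$ of $K$, each containing the closure of the next one in its interior.
We start with any $W_1$ and $W_2$ such that $G\su W_1^d$.
Let $k\ge1$, and suppose that $W_1,\dots,W_{k+1}$ have been chosen.

The set $Z_k=W_k^d\sm W_{k+1}^d$ has compact closure disjoint from $K^d$.
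So there is a power $r_k$ of $1/2$ such that $Z_k$ is a union of dyadic cubes of side $r_k$, on each of which $G$ agrees with a Boolean combination of $q$ Borel up-sets.
We call these cubes \emph{cells}.

Next choose $0<u_k<r_k$ such that
\begin{equation}\label{e:uk}
2u_k<\dist(K,r_k\Z),\qquad 2u_k<\dist(K,\R\sm W_{k+1}).
\end{equation}
If $k\ge2$, we also require $u_k\le u_{k-1}/2$ and $u_k<\dist(W_k,\R\sm W_{k-1})$.
Since $|K-K|=0$, there are $t_k^1,t_k^2\in(u_k/2,u_k)$ such that none of $t_k^1$, $t_k^2$, $t_k^1\pm t_k^2$ lies in $K-K$.
Then the three compact sets $K$, $K+\{\pm t_k^1\}$ and $K+\{\pm t_k^2\}$ are pairwise disjoint.
So we can choose $W_{k+2}$ within distance $u_k$ of $K$ such that
\[
W_{k+2},\qquad F_k^1=W_{k+2}+\{\pm t_k^1\},\qquad F_k^2=W_{k+2}+\{\pm t_k^2\}
\]
are pairwise disjoint.
By \eqref{e:uk} we have $F_k^c\su W_{k+1}\sm W_{k+2}$.
This completes the recursion.
Note that $\bigcap_kW_k=K$, and that the sets $F^1=\bigcup_kF_k^1$ and $F^2=\bigcup_kF_k^2$ are disjoint.

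\emph{Step 2: a finite colouring of $W_1$.}
Let the \emph{type} $c(x)$ of $x\in W_1$ be $2$ if $x\in F^1$, and $1$ otherwise.
Then $x\notin F^{c(x)}$.
The \emph{level} of $x\in W_1\sm K$ is the number $\ell$ for which $x\in W_\ell\sm W_{\ell+1}$.
The colour of such a point records its type and, for each $j\ge1$ with $|j-\ell|\le1$, the parities of
\[
\lfloor x/r_j\rfloor\quad\text{and}\quad\lfloor x/t_j^{c(x)}\rfloor,
\]
labelled by the residue of $j$ modulo $3$.
The set $K$ gets a colour of its own.
There are finitely many colours.
Each colour class meets each $W_\ell\sm W_{\ell+1}$ in a finite union of intervals, so it is admissible.

Let $x$ and $y$ have the same colour, let $c$ be their type, and let $x\in W_k$.
We claim that
\begin{enumerate}[(a)]
\item $y-x\ne t_k^c$;
\item if $0\le y-x\le u_k$, then $\lfloor x/r_k\rfloor=\lfloor y/r_k\rfloor$.
\end{enumerate}
If (a) fails, then neither point lies in $W_{k+2}$, since the other one would lie in $F^c$.
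If (b) fails, then both points are within $u_k$ of $r_k\Z$, so by \eqref{e:uk} again neither lies in $W_{k+2}$.
In both cases $|y-x|\le u_k$, so $y\in W_{k-1}$ if $k\ge2$.
Thus both levels belong to $\{k-1,k,k+1\}$, and both colours record the parities for $j=k$ under the same label.
But $\lfloor y/t_k^c\rfloor=\lfloor x/t_k^c\rfloor+1$ in the first case, and $\lfloor y/r_k\rfloor=\lfloor x/r_k\rfloor+1$ in the second.
This contradiction proves the claim.

\emph{Step 3: the motion.}
The cells and $K^d$ partition $W_1^d$.
Call a Borel set $H\su W_1^d$ \emph{simple} if on each cell it agrees with some Borel up-set.
The cells are locally finite outside $K^d$, so simple sets are admissible.

The set $G$ is a Boolean combination of finitely many simple sets.
Indeed, write $G\cap Q=\Phi_Q(M_{Q,1},\dots,M_{Q,q})\cap Q$ for each cell $Q$, where $\Phi_Q$ is a Boolean function.
We can use the sets $\bigcup_Q(Q\cap M_{Q,j})$ for $j\le q$, the sets $\bigcup\{Q:\Phi_Q=\Phi\}$ for the finitely many $\Phi$, and $G\cap K^d$.
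So it suffices to prove $[X]=[X\cap H]+[X\sm H]$ for simple $H$.
By Lemma~\ref{l:algebra} we may assume that $X\su S_1\times\dots\times S_d$, where each $S_j$ is a colour class.

Let $c_j$ be the type of $S_j$, and put $\alpha_k=t_k^{c_1}$ and $\beta_k=t_k^{c_2}$.
Both sequences decrease to $0$.
In the plane of $e_1$ and $e_2$, consider the monotone staircase that starts at the origin, passes through
\[
\dots,\ (\alpha_{k+1},\beta_{k+1}),\ (\alpha_{k+1},\beta_k),\ (\alpha_k,\beta_k),\ \dots,\ (\alpha_1,\beta_1),
\]
and then goes to infinity in the direction $e_2$.
It has locally finite length.
For every point $v\ne0$ on it there is a $k\ge1$ such that $v_1=\alpha_k$ or $v_2=\beta_k$, and such that $v\in[0,u_{k-1}]^d$ if $k\ge2$.

Suppose that $x\in X\cap H$ and $y=x+v\in X$.
By (a) we have $x\notin W_k^d$.
So $k\ge 2$, and $x$ lies in a cell $Q\su Z_l$ for some $l\le k-1$.
All coordinates of $x$ lie in $W_l$, and $v\in[0,u_l]^d$.
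Hence (b) gives $y\in Q$.
Since $H$ agrees with an up-set on $Q$, we get $y\in H$.
Thus $X\cap H$ can be moved along the staircase without meeting $X\sm H$.
\end{proof}

We now turn to the construction of a flow to which Proposition~\ref{p:detach} applies.
It uses two kinds of walks with finitely many different steps.
The first kind produces very small translations quickly, without leaving a thin set.

\begin{lemma}\label{l:walks}
Let $N,m\ge2$ be integers, let $\lambda\in(0,1)$ satisfy $\lambda^m+N\lambda=1$, and let $\Lambda=\{0,\pm1,\pm\lambda,\dots,\pm\lambda^{m-1}\}$.
There is a compact set $\Sigma\su[0,\infty)$ with $\udim\Sigma\le2/(m-1)$ such that for every $j\ge0$ there is a walk $w_j$ in $\Sigma$ from $0$ to $\lambda^j$ that has at most $(N+1)^{j/(m-1)}$ steps, all in $\Lambda$.
\end{lemma}

\begin{proof}
Note that $1/(N+1)<\lambda<1/N$.
For $j<m$ let $w_j$ be a single step.
We have $\lambda^{j+m}=\lambda^j-N\lambda^{j+1}$.
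Accordingly, let $w_{j+m}$ be $w_j$ followed by $N$ translates of the reversal of $w_{j+1}$.
The bound on the number of steps follows by induction.

Each of these $N$ translates visits the points of $w_{j+1}$ shifted by a number in $[0,\lambda^j]$.
So if $\Sigma_k$ is the set of points visited by $w_0,\dots,w_{k+m-1}$, then $\Sigma_{k+1}\su\Sigma_k+[0,\lambda^k]$.
Let $\Sigma$ be the closure of $\bigcup_k\Sigma_k$.
Then $\Sigma\su\Sigma_k+[0,2\lambda^k]$ for every $k$, and in particular $\Sigma\su[0,\infty)$.
Since $\#\Sigma_k=O((N+1)^{k/(m-1)})$ and $N+1<\lambda^{-2}$, the bound on the dimension follows.
\end{proof}

The second kind is the track. It never comes back very close to an earlier position.

\begin{lemma}\label{l:track}
There are constants $c_0,p>0$ and a bounded real sequence $0=\sigma_1,\sigma_2,\dots$ such that the differences $\sigma_{i+1}-\sigma_i$ take finitely many values, $\udim\{\sigma_i:i\ge1\}\le1/5$, and
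\[
|\sigma_i-\sigma_{i'}|\ge c_0\,i^{-p}\qquad\text{whenever } i'\ne i.
\]
We can take $p=204$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ denote positive absolute constants.
Apply Lemma~\ref{l:walks} with $N=2$ and $m=11$, and put $b_j=\lambda^j/(1-\lambda)$.
Then $b_j-b_{j+1}=\lambda^j$.
We define a walk in $\R^2$ in stages $j=0,1,\dots$.
Stage $j$ goes from $(b_j,b_j)$ to $(b_{j+1},b_j)$ and then to $(b_{j+1},b_{j+1})$.
Each time the moving coordinate follows the reversal of $b_{j+1}+w_j$.

Write $\min z$ for the smaller coordinate of $z$.
Every point $z$ of stage $j$ satisfies $b_{j+1}\le\min z\le b_j$, so each point is visited only finitely often.
Let $z_1=(b_0,b_0)$, and let $z_{i+1}$ be the point that follows the last visit to $z_i$.
The points $z_i$ are distinct, and their consecutive differences take finitely many values.
The set $Z=\{z_i:i\ge1\}$ is bounded.
Since $\udim\{b_j:j\ge0\}=0$, it has $\udim Z\le1/5$.

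If the last visit to $z_i$ is in stage $j$, then $i\le C3^{j/10}\le C2^j$ and $\min z_i\le b_j\le2^{1-j}$.
Thus $\min z_i\le C/i$.
The coordinates of $(1-\lambda)z_i$ have the form $\sum_{k=0}^{10}n_k\lambda^k$ with integers $|n_k|\le Ci$.
A nonzero number of this form is an algebraic integer of degree at most $11$ whose conjugates are $O(i)$.
Its norm is a nonzero integer, so its absolute value is at least $ci^{-10}$.
The same applies to differences, so
\[
ci^{-10}\le\min z_i\le C/i,\qquad |z_i-z_{i'}|\ge c\max(i,i')^{-10}\quad(i'\ne i).
\]
We use the first estimate when $i'$ exceeds a large constant times $i^{10}$, and the second one otherwise.
This gives
\begin{equation}\label{e:sep}
|z_i-z_{i'}|\ge ci^{-100}\qquad(i'\ne i).
\end{equation}

Let $\pi_\beta(x,y)=x+\beta y$ for $\beta\in[1,2]$.
For $w\ne0$, the set of $\beta$ with $|\pi_\beta w|\le\eps$ has measure at most $C\eps/|w|$.
Fix $i$ and put $\eps=i^{-204}$.
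Cover $Z\sm\{z_i\}$ by at most $C\eps^{-1/2}$ discs of radius $\eps$ with centres in $Z\sm\{z_i\}$.
If $|\pi_\beta(z_i-z_{i'})|<\eps$ for some $i'\ne i$, then $|\pi_\beta(z_i-z)|\le4\eps$ for one of the centres $z$.
By \eqref{e:sep}, the set of such $\beta$ has measure at most $C\eps^{1/2}i^{100}=Ci^{-2}$.
By the Borel--Cantelli lemma there are $\beta$ and $i_0$ such that this happens for no $i>i_0$.
We take $\sigma_i=\pi_\beta(z_{i_0+i}-z_{i_0+1})$.
\end{proof}

\begin{proposition}\label{p:flow}
There are a number $s>0$, a finite set $T\su\R^d$, a cube $Q_*$ and an integer $R$, all depending only on $d$, with the following property.
Suppose that $|D|=|P|$, and that each of $D$ and $P$ is the intersection of $[0,s)^d$ with a Borel down-set.
Then \eqref{e:flow} holds with integer-valued functions $\varphi_\tau$ that have detachable level sets and satisfy $|\varphi_\tau|\le R\chi_{Q_*}$.
\end{proposition}

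\begin{proof}
Take $c_0$, $p$ and $(\sigma_i)$ from Lemma~\ref{l:track}.
Let $m=8dp+2$, and choose $N\ge2$ so large that
\begin{equation}\label{e:N}
2d(N+1)^{d-1}\le N^{d-1/2}.
\end{equation}
Take $\lambda$, $\Lambda$, $\Sigma$ and the walks $w_j$ from Lemma~\ref{l:walks} for these $N$ and $m$.
Put
\[
K=\overline{\{\sigma_i:i\ge1\}}+\Sigma,\qquad
T=\{(\sigma_{i+1}-\sigma_i)\one+\xi e_k:\ i\ge1,\ \xi\in\Lambda,\ k\le d\}.
\]
The set $T$ is finite.
We have $\udim K\le2/5$, so $\udim(K-K)\le4/5$ and $|K-K|=0$.

For $0\le a<n$ let
\[
S(a,n)=\Bigl\{\sum_{j=a+1}^n\delta_j\lambda^j:\ \delta_j\in\{0,\dots,N-1\}\Bigr\}^d .
\]
Since $N\lambda<1$, different choices of the digits $\delta_j$ give pairwise disjoint cubes $x+[0,\lambda^n)^d$, $x\in S(a,n)$, and these lie in $[0,\lambda^a)^d$.
Put $a_n=\lfloor n/(4d)\rfloor$ and $S_n=S(a_n,n)$.
Then $\#S_n\ge N^{n(d-1/4)}$, and both $S_n$ and $S_{n+1}$ are contained in $S(a_n,n+1)$.

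A \emph{tile of generation $n$} consists of a cube $Q$ of side $\lambda^n$, a Borel down-set $M$ and a sign.
Its \emph{function} is $\pm\chi_{Q\cap M}$.
It is \emph{empty} if $Q\cap M=\emptyset$, \emph{full} if $Q\su M$, and \emph{partial} otherwise.
To translate a tile means to translate both $Q$ and $M$.

We run a process in rounds $n=n_0,n_0+1,\dots$, where $n_0$ will be a large constant, and we put $s=\lambda^{n_0}$.
Round $n$ starts with a family of tiles of generation $n$ such that
\begin{enumerate}[(i)]
\item there are at most $N^{n(d-1/2)}$ tiles;
\item the sum of their functions has integral $0$;
\item their corners lie in $S_n$, and tiles of the same sign have different corners.
\end{enumerate}
The first family consists of the two tiles with cube $[0,s)^d$ and functions $\chi_D$ and $-\chi_P$.
Each round has three phases.

\emph{Subdivision.}
Consider a tile with corner $x$ and down-set $M$.
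We replace it by its \emph{children}.
These have the cubes
\[
x+\lambda^{n+1}\nu+[0,\lambda^{n+1})^d,\qquad\nu\in\{0,\dots,N\}^d,
\]
the down-set $M'=M\cap\{y: y_k<x_k+\lambda^n\text{ for all }k\}$, and the sign of the parent.
We discard the empty children.
Since $(N+1)\lambda>1$, the sum of the functions does not change.

If the cube of a child meets $M'$, then all cubes that precede it in the direction $\one$ are contained in $M'$.
So each diagonal of the array of children contains at most one partial child.
Hence each tile has at most $(N+1)^d-N^d\le d(N+1)^{d-1}$ partial children.

Match positive full children with negative full children, as long as this is possible.
The unmatched full children all have the same sign.
By (ii), there are no more of them than there are partial children.
So by \eqref{e:N} there are at most $N^{(n+1)(d-1/2)}$ unmatched children in total.

\emph{Transport.}
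Assign a \emph{target} in $S_{n+1}$ to each child, so that two children have the same target exactly when they are matched.
This is possible if $n_0$ is large, since then $\#S_{n+1}\ge(N+1)^dN^{n(d-1/2)}$.
We bring the corner of each child to its target by \emph{moves}.
A move translates some of the children (possibly none) by one and the same vector $\pm\lambda^je_k$ with $j\le n+1$, and leaves the others in place.

Group the children into at most $2(N+1)^d$ \emph{layers} according to their sign and $\nu$.
First we use $dN$ moves of length $\lambda^{n+1}$ to bring each child to the corner of its parent, treating all children of a layer alike.
By (iii), the corners in a layer are now distinct points of $S(a_n,n+1)$.
So are their targets, because matched children have different signs.

Next we treat the layers one after the other.
Using digits, identify $S(a_n,n+1)$ with $\{0,\dots,N-1\}^h$, where $h=d(n+1-a_n)$.
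Extend the map from the corners of the layer to their targets to a permutation, and decompose it by Lemma~\ref{l:Benes}.
Each of the $2h-1$ factors changes only one digit.
We perform it by $2(N-1)$ moves, each of which changes this digit by $\pm1$ towards its new value.

Altogether the round has $O(n)$ moves.
Before and after each move the following statements hold:
\begin{itemize}
\item all cubes lie in $[0,2\lambda^{a_n})^d$;
\item within a layer, any two cubes are equal or disjoint, and no cube occurs more than $N$ times.
\end{itemize}
The bound $N$ holds because children that share a corner while a factor is being performed agree in all the other digits, and had different corners before this factor.

\emph{Cancellation.}
The two children in a matched pair now have opposite functions, and we delete them.
The remaining children satisfy (i)--(iii) for $n+1$, and the next round starts.

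\smallskip
\emph{Splitting the moves into steps.}
We carry out a move by $\pm\lambda^je_k$ along the walk $w_je_k$ or its reversal, one step at a time.
Number the steps of all the rounds consecutively by $i=1,2,\dots$.
The steps of round $n$ satisfy $i\le Cn(N+1)^{n/(m-1)}$, where $C$ does not depend on $n_0$.
We have $\lambda^{a_n}\le N^{1-n/(4d)}$ and $(N+1)^{p/(m-1)}\le N^{2p/(m-1)}<N^{1/(4d)}$.
So we can fix $n_0$ such that
\begin{equation}\label{e:room}
2\lambda^{a_n}<c_0\,i^{-p}\qquad\text{whenever step $i$ belongs to round $n$.}
\end{equation}

Just before step $i$, the moving tiles are displaced by a common vector in $\Sigma e_k$ from their positions at the beginning or at the end of the move.
A point lies in the closures of at most $2^d$ pairwise disjoint cubes.
Counting moving and resting tiles separately in each layer, we see that at this moment each point lies in the closed cubes of at most $R_0=2^{d+2}N(N+1)^d$ tiles.

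\emph{Putting the process on the track.}
Let $\mathcal F_i$ be the family of tiles just before step $i$, translated by $\sigma_i\one$.
Let $f_i$ be the sum of their functions, so that $f_1=\chi_D-\chi_P$.
Step $i$, together with the change from $\sigma_i$ to $\sigma_{i+1}$, translates each tile of $\mathcal F_i$ by some $\tau\in T$.
Let $\varphi_{i,\tau}$ be the sum of the functions of those tiles of $\mathcal F_i$ that are translated by $\tau$.
Subdivision and cancellation do not change the sum of all the functions, so
\begin{equation}\label{e:telescope}
f_i-f_{i+1}=\sum_{\tau\in T}\bigl(\varphi_{i,\tau}-\varphi_{i,\tau}(\cdot-\tau)\bigr).
\end{equation}

If step $i$ belongs to round $n$, put $J_i=\sigma_i+[0,2\lambda^{a_n}]$.
By \eqref{e:room} and Lemma~\ref{l:track}, the intervals $J_i$ are pairwise disjoint.
Suppose that $x$ lies in the closed cube of a tile of $\mathcal F_i$.
Then one coordinate of $x$ lies in $J_i+\Sigma$, and all the others lie in $J_i$.
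This has two consequences.

First, since $d\ge2$, some coordinate of $x$ lies in $J_i$.
For a given $x$ this can happen for at most $d$ values of $i$.
So each point lies in the closed cubes of at most $R=dR_0$ tiles of all the families $\mathcal F_i$ together.
Hence $f_i\to0$ pointwise, and $\varphi_\tau=\sum_i\varphi_{i,\tau}$ is an integer-valued Borel function with $|\varphi_\tau|\le R$.
Summing \eqref{e:telescope} gives \eqref{e:flow}.

Second, since $0\in\Sigma$, every coordinate of $x$ is within $2\lambda^{a_n}$ of $K$.
So all tiles lie in a fixed cube $Q_*$, and each point $y\notin K^d$ has a neighbourhood that meets only finitely many of their cubes.
A smaller neighbourhood meets only those cubes whose closure contains $y$, and there are at most $R$ of these.
Each set $Q\cap M$ is a Boolean combination of $2d+1$ Borel up-sets.
Therefore Proposition~\ref{p:detach}, with $q=R(2d+1)$, shows that $\{\varphi_\tau=k\}$ is detachable for every $k\ne0$.
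The set $\{\varphi_\tau=0\}$ is the complement of the union of these sets, so it is detachable as well.
\end{proof}

\section{Proofs of the main results}\label{s:main}

We say that a bounded admissible set $E$ has \emph{cost at most $c$} if
\[
[E]+\vol{c}=\vol{|E|+c}.
\]
In words, $E$ can be turned into a box with the help of an auxiliary box of volume $c$.
The same then holds for every larger $c$.
By Lemma~\ref{l:boxes}, an invertible affine map multiplies such a bound by the absolute value of its determinant.

\begin{lemma}\label{l:cost}
There is a constant $C_d$ such that $Q\cap(M_1\sm M_2)$ has cost at most $C_d|Q|$ for every cube $Q$ and all Borel down-sets $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
We may assume that $Q=[0,s)^d$, with $s$ as in Proposition~\ref{p:flow}.
Let $D$ be the intersection of $Q$ with a Borel down-set.
Choose $t$ such that $P=Q\cap\{x_1<t\}$ has measure $|D|$.
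Then $[P]=\vol{|D|}$.
By Proposition~\ref{p:flow} and Lemma~\ref{l:flow}, the set $D$ has cost at most $c$, where $c$ depends only on $d$.

Apply this to $D_1=Q\cap M_1$ and $D_2=D_1\cap M_2$.
For $E=D_1\sm D_2$ we get
\[
[E]+\vol{|D_2|+c}=[E]+[D_2]+\vol{c}=[D_1]+\vol{c}=\vol{|E|+|D_2|+c}.
\]
So $E$ has cost at most $c+|Q|$.
\end{proof}

Call a nonempty bounded set $A\su\R^d$ a \emph{Lipschitz set} if near each of its boundary points it agrees, in suitable orthonormal coordinates, with the open or the closed epigraph of a Lipschitz function.
Convex bodies, bounded Lipschitz domains and the closures of such domains are Lipschitz sets.
So the following theorem contains Theorems~\ref{t:circle-intro} and \ref{t:general-intro}.

\begin{theorem}\label{t:main}
If $d\ge2$ and $A,B\su\R^d$ are Lipschitz sets with $|A|=|B|$, then $A\approx B$.

That is, there are a partition of $A$ into Jordan measurable Borel sets $A_1,\dots,A_n$ and Lipschitz paths $v_i:[0,1]\to\R^d$ starting at $0$, such that the sets $A_i+v_i(t)$ are pairwise disjoint for every $t$ and partition $B$ for $t=1$.
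\end{theorem}

\begin{proof}
Lipschitz sets are admissible and have positive measure.
It is enough to prove that $[A]=\vol{|A|}$.

Cover $\partial A$ by finitely many open sets $U$, in each of which $A$ agrees with a Lipschitz epigraph $M_U$.
There is a nonempty open cone $\Gamma_U$ with $M_U+\Gamma_U\su M_U$.
Choose a vector in $\Gamma_U$ that has no zero coordinate, and then a basis of $\R^d$ consisting of vectors close to it.
With respect to this basis $M_U$ is an up-set, and every halfspace $\{x_k\ge t\}$ (in the original coordinates) is an up-set or a down-set.

Consider a grid of cubes of a small side $\delta$.
Every grid cube $Q$ that meets both $A$ and its complement lies in one of the sets $U$.
With respect to the basis chosen for $U$, the set $Q\cap A=Q\cap M_U$ is the difference of two Borel down-sets.
It is also contained in a cube of this basis whose volume is $O(\delta^d)$.
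By Lemma~\ref{l:cost}, it has cost at most $C\delta^d$, where $C$ does not depend on $Q$ or $\delta$.
Let $E_1,\dots,E_l$ be these sets $Q\cap A$.

Let $c$ be the total volume of the grid cubes contained in $A$.
If $\delta$ is small enough, then $c\ge|A|/2\ge C\delta^d$.
By Lemmas~\ref{l:algebra} and \ref{l:boxes},
\[
[A]=\vol{c}+[E_1]+\dots+[E_l].
\]
Each $E_j$ has cost at most $c$, so these terms can be absorbed into the first one, one at a time.
We obtain $[A]=\vol{c+|E_1|+\dots+|E_l|}=\vol{|A|}$.
\end{proof}

\section{Sharpness: polygonal paths do not suffice}\label{s:polygonal}

The following is the precise form of Theorem~\ref{t:polygonal-intro}.

\begin{theorem}
Let $A\su\R^2$ be a disc and $B\su\R^2$ a square.
There is no partition of $A$ into Lebesgue measurable sets $A_1,\dots,A_n$, together with continuous piecewise linear paths $v_i:[0,1]\to\R^2$ starting at $0$, that satisfies \textup{(i)} and \textup{(ii)} of Definition~\ref{d:approx}.
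\end{theorem}

\begin{proof}
Suppose that there is one.
After merging pieces we may assume that the paths are distinct.
For $i\ne j$, the range of $v_i-v_j$ contains a segment $[0,1]e_{ij}$ with $e_{ij}\ne0$.
Choose $\sigma$-compact sets $A_i'\su A_i$ of full measure, and let $G_{ij}=A_i'+[0,1]e_{ij}$.
This set is $\sigma$-compact, contains $A_i'$ and is disjoint from $A_j$.
Hence, up to a null set,
\begin{equation}\label{e:pieces}
A_i=A\cap\bigcap_{j\ne i}G_{ij}.
\end{equation}
Each line parallel to $e_{ij}$ meets $G_{ij}$ in a union of intervals of length at least $|e_{ij}|$.
Since $G_{ij}$ is bounded, this intersection has at most $q$ components, for some constant $q$.

Fix a short closed arc $\gamma$ of $\partial A$ that has no tangent parallel to any $e_{ij}$.
Call a measurable set $E$ \emph{regular} if it has the following two properties.
\begin{itemize}
\item For every $u\in\R^2$, at almost every point of $\gamma+u$ the densities $\theta^-$ and $\theta^+$ of $E$ on the inner and outer side of $\gamma+u$ exist and belong to $\{0,1\}$.
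\item We have $\sum_{u\in\R^2}\int_{\gamma+u}|\theta^--\theta^+|<\infty$.
\end{itemize}
Here we use arc length on $\gamma+u$.
The regular sets form a translation invariant algebra, and null sets do not affect regularity.
On this algebra
\[
I(E)=\sum_{u\in\R^2}\int_{\gamma+u}(\theta^--\theta^+)
\]
is finitely additive and translation invariant.
A translate $\gamma+u$ meets $\partial B$ in a finite set, and if $u\ne0$ then it also meets $\partial A$ in a finite set.
So $A$ and $B$ are regular, $I(B)=0$, and $I(A)$ is the length of $\gamma$.

We show that $G=G_{ij}$ is regular.
Write $e=e_{ij}$ and fix $u$.
For each $x\in\gamma+u$ there is a $k$ such that $G$ either contains or misses the segment $x+(0,1/k)e$.
For a given $k$ and a given alternative, the set of such $x$ is measurable.
Since $e$ is transversal to $\gamma$, at the density points of this set the density of $G$ on the corresponding side is $1$ or $0$, respectively.
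The same applies to $-e$.
So $\theta^\pm$ exist almost everywhere, and they are the one-sided limits of $\chi_G$ along the line $x+\R e$.

These limits differ at no more than $2q$ points of each line parallel to $e$.
Distinct translates of $\gamma$ have only finitely many common points, and the projection of $\gamma$ along $e$ is bi-Lipschitz.
Integrating over the lines that meet $\overline G$, we get a bound for $\sum_u\int_{\gamma+u}|\theta^--\theta^+|$ over any finite set of $u$, and this bound does not depend on the finite set.
So $G$ is regular.

By \eqref{e:pieces} every $A_i$ is regular.
Therefore
\[
I(A)=\sum_iI(A_i)=\sum_iI(A_i+v_i(1))=I(B),
\]
a contradiction.
\end{proof}

\end{document}
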